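\documentclass{article}
\title{A short proof of an explicit bound on $S(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi S(T)$ be the argument of the Riemann zeta-function at $\frac12+iT$. Trudgian showed that $|S(T)|\leq 1.998+0.17\log T$ for $T>e$, and that $|S(T)|\leq 0.1013\log T$ for large $T$. Both bounds are deduced here from one application of the explicit formula and the inequality $\phi\leq\frac{\pi}{2}\sin\phi$. The proof needs no estimate for $|\zeta(s)|$ in the critical strip and no machine computation. It gives
\begin{equation*}
|S(T)|\leq 1.957+\frac{1}{2\pi}\log T
\end{equation*}
for $T>e$, and for large $T$ it allows any coefficient greater than $1/(4\pi)=0.0795\ldots$.
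\end{abstract}

\section{Introduction}
For $T>0$ not the ordinate of a zero of $\zeta(s)$, put
\begin{equation*}
S(T)=\pi^{-1}\arg\zeta(\tfrac12+iT).
\end{equation*}
Here the argument starts from the value $0$ at $s=2$ and is followed continuously up to $2+iT$ and then across to $\frac12+iT$. At an ordinate, $S(T)$ is the mean of its two one-sided limits. Building on the work of Backlund \cite{Backlund} and Rosser \cite{Rosser}, Trudgian \cite[Thm 1]{Trudgian} proved that
\begin{equation}\label{tru1}
|S(T)|\leq 1.998+0.17\log T\qquad(T>e).
\end{equation}
He also gave a family of bounds of the same shape \cite[Thm 2]{Trudgian}, and showed that
\begin{equation}\label{tru2}
|S(T)|\leq 0.1013\log T\qquad(T\text{ sufficiently large}).
\end{equation}

His proof applies Jensen's formula to count the zeroes of $\Re\,\zeta(\sigma+iT)^{N}$, with $N$ tending to infinity through a special sequence, and doubles the count by Backlund's trick. The resulting integral is estimated by the Phragm\'en--Lindel\"of theorem in two strips. This requires an explicit bound for $|\zeta(\frac12+it)|$ and, in the case of (\ref{tru2}), Huxley's exponent $32/205$. Elaborations of the method give explicit bounds with leading coefficients $0.1038$ \cite{HSW} and $0.10076$ \cite{BW}.

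The closest unconditional work to the present paper is that of Amberger \cite{Amberger}, who does without Jensen's formula and obtains the coefficient $0.097$. Bellotti and Wong \cite{BWArtin} have refined his argument and extended it to Artin $L$-functions. Amberger bounds the contribution of each zero by a rational function, so that $\zeta(s)$ has to be estimated only for $\sigma>1$. His inequality for a single zero contains four numerically chosen parameters, and is proved by the maximum principle together with a verification in interval arithmetic.

The proof below also treats one zero at a time, but with a function for which the inequality takes only a few lines (Lemma \ref{key}). Two older ideas are used. The first is to put majorants and minorants of an interval into the explicit formula. This was done on the Riemann hypothesis by Goldston and Gonek \cite{GG} and, with the interval $[-T,T]$ used here, by Carneiro, Chandee and Milinovich \cite{CCM}. The second comes from the discriminant bounds of Odlyzko and Poitou (see \cite{Odlyzko}, \cite{Poitou}): dividing a Fourier transform by a hyperbolic cosine spreads positivity from the critical line to the whole critical strip. Together they give

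\begin{theorem}\label{main}
If $T>e$ then
\begin{equation}\label{mainbound}
|S(T)|\leq 1.957+\frac{1}{2\pi}\log T.
\end{equation}
Moreover, as $T\to\infty$,
\begin{equation}\label{asym}
|S(T)|\leq\frac{1}{4\pi}\log T+O\big(\sqrt{\log T}\big).
\end{equation}
\end{theorem}

Since $1/(2\pi)<0.16$ and $1/(4\pi)<0.08$, this contains (\ref{tru1}) and (\ref{tru2}). Both parts are cases of Theorem \ref{general} in \S\ref{comp}, from which Trudgian's family of bounds is also recovered.

\section{The ingredients of the method}
Write the non-trivial zeroes of $\zeta(s)$, with multiplicity, as $\rho=\frac12+iz_{\rho}$. Thus $\Re z_{\rho}$ is the ordinate of $\rho$, and $|\Im z_{\rho}|\leq\frac12$. Let
\begin{equation*}
\vartheta(t)=\Im\log\Gamma(\tfrac14+\tfrac12it)-\tfrac12t\log\pi,
\end{equation*}
which is an odd function of $t$. Integrals without limits are over the real line.

Fix $T>e$. The bounds to be proved are continuous in $T$, so one may suppose that $T$ is not an ordinate. Two classical identities are needed. The first is the formula $N(T)=1+\vartheta(T)/\pi+S(T)$ for the number of zeroes with ordinate in $(0,T)$, which is the argument principle (see \cite[\S9.3]{Titchmarsh}). If $I$ is the characteristic function of $[-T,T]$, it reads
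\begin{equation}\label{count}
\sum_{\rho}I(\Re z_{\rho})-2I(0)-\frac1\pi\int I(x)\vartheta'(x)\,dx=2S(T).
\end{equation}

The second is the Guinand--Weil explicit formula.\footnote{See \cite[Thm 5.12]{IK} or, for this form, \cite[Lemma 1]{GG}. The identity is unconditional. It comes from applying the residue theorem to $h((s-\frac12)/i)\,\xi'(s)/\xi(s)$ and using the functional equation and the Euler product.} Let $h(z)$ be even and real on the real line. Suppose that it is analytic and $O((1+|z|)^{-2})$ in a strip $|\Im z|\leq y_{0}$, where $y_{0}>\frac12$. Then, with $\hat h(\omega)=\int h(x)\cos\omega x\,dx$,
\begin{equation}\label{weil}
\sum_{\rho}h(z_{\rho})-2h(\tfrac i2)-\frac1\pi\int h(x)\vartheta'(x)\,dx=-\frac1\pi\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\,\hat h(\log n).
\end{equation}

The left sides of (\ref{count}) and (\ref{weil}) have the same form. So if $\Re h(z)\geq\pm I(\Re z)$ throughout $|\Im z|\leq\frac12$, one can compare the two identities and discard the zeroes, wherever in the strip they lie.

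\section{Bounding $S(T)$ using the hyperbolic secant}
Let $0<\eta\leq\frac12$ and $d=\frac12+\eta$. For $z=x+iy$ with $|y|<d$ define
\begin{equation*}
k(z)=\frac{1}{2d\cosh(\pi z/2d)},\qquad K(z)=\int_{0}^{z}k(\tau)\,d\tau,\qquad E(z)=\tfrac12\sgn x-\Re K(z).
\end{equation*}
Then $k$ is even, while $K$ and $E$ are odd. The standard Fourier transform $\hat k(\omega)=1/\cosh d\omega=1-\frac12d^{2}\omega^{2}+\cdots$ shows that
\begin{equation}\label{moments}
\int k(x)\,dx=1,\qquad\int x^{2}k(x)\,dx=d^{2}.
\end{equation}
In particular $K(x+iy)\to\frac12$ as $x\to\infty$, since $k$ decays exponentially in the strip.

\begin{Lem}\label{key}
If $x\neq0$ and $|y|<d$ then $|E(z)|\leq d\,\Re k(z)$.
\end{Lem}
\begin{proof}
By parity one may take $x>0$. Write $\pi z/2d=u+iv$, so that $u>0$ and $|v|<\frac\pi2$, and let $r=|\cosh(u+iv)|$. Then
\begin{equation}\label{r}
r^{2}=\sinh^{2}u+\cos^{2}v,\qquad d\,\Re k(z)=\frac{\cosh u\cos v}{2r^{2}}.
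\end{equation}
Integrating $\Re k$ along the horizontal ray to the right of $z$ gives
\begin{equation*}
E(z)=\frac1\pi\int_{u}^{\infty}\frac{\cosh\tau\cos v}{\sinh^{2}\tau+\cos^{2}v}\,d\tau=\frac{\phi}{\pi},\qquad\text{where }\phi=\arctan\frac{\cos v}{\sinh u}.
\end{equation*}
Since $0<\phi<\frac\pi2$ one has $\phi\leq\frac\pi2\sin\phi$. Also $r\leq\cosh u$, whence
\begin{equation*}
0<E(z)\leq\frac{\sin\phi}{2}=\frac{\cos v}{2r}\leq\frac{\cosh u\cos v}{2r^{2}}.\qedhere
\end{equation*}
\end{proof}

Choose $\epsilon=\pm1$ so that $\epsilon S(T)=|S(T)|$, and take
\begin{equation*}
h(z)=\epsilon\int_{-T}^{T}k(z-t)\,dt+d\,\{k(z-T)+k(z+T)\}.
\end{equation*}
As $d>\frac12$, this function is admissible in (\ref{weil}), and
\begin{equation}\label{hhat}
\hat h(\omega)=\frac{2}{\cosh d\omega}\left(\epsilon\,\frac{\sin T\omega}{\omega}+d\cos T\omega\right).
\end{equation}
The integral in the definition of $h$ is $K(z+T)-K(z-T)$. For $x\neq\pm T$ its real part is $I(x)+E(z-T)+E(-z-T)$, and so
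\begin{equation}\label{excess}
\Re h(z)-\epsilon I(x)=w(z-T)+w(-z-T),\qquad\text{where }w=d\,\Re k+\epsilon E.
\end{equation}
By Lemma \ref{key},
\begin{equation}\label{w}
0\leq w(z)\leq2d\,|k(z)|.
\end{equation}

Now subtract the real part of (\ref{weil}) from $\epsilon$ times (\ref{count}), and divide by $2$. By (\ref{excess}) and (\ref{w}) every zero contributes a non-positive amount. Since $\vartheta'$ is even, what remains is
\begin{equation}\label{split}
|S(T)|\leq J_{1}+J_{2}+J_{3},
\end{equation}
where
\begin{equation*}
\begin{split}
J_{1}&=\frac{1}{2\pi}\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\,|\hat h(\log n)|,\\
J_{2}&=w(-T+\tfrac i2)+w(-T-\tfrac i2),\\
J_{3}&=\frac1\pi\int w(x)\,\vartheta'(T+x)\,dx.
\end{split}
\end{equation*}
These terms come from the primes, the pole and the gamma-factor respectively.

\section{Auxiliary Results}
To estimate $J_{1}$ and $J_{3}$ one needs two lemmas. The first is well known and the second is a one-sided form of Stirling's formula. Their proofs are included for completeness.

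\begin{Lem}\label{zeta}
If $\eta>0$ then $\zeta(1+\eta)\leq1+1/\eta$ and $-\zeta'(1+\eta)\leq\zeta(1+\eta)/\eta$.
\end{Lem}
\begin{proof}
Comparison with an integral gives $\sum_{n>m}n^{-1-\eta}\leq m^{-\eta}/\eta$, and the case $m=1$ is the first claim. Since $\log n\leq\sum_{m<n}1/m$, one also has
\begin{equation*}
\sum_{n\geq2}\frac{\log n}{n^{1+\eta}}\leq\sum_{m\geq1}\frac1m\sum_{n>m}\frac{1}{n^{1+\eta}}\leq\frac{\zeta(1+\eta)}{\eta}.\qedhere
\end{equation*}
\end{proof}

\begin{Lem}\label{gamma}
For all real $t$,
\begin{equation*}
\vartheta'(t)\leq\frac12\log\frac{\sqrt{t^{2}+5/4}}{2\pi}.
\end{equation*}
\end{Lem}
\begin{proof}
Both sides are even, and by Stirling's formula their difference tends to $0$ as $t\to\infty$. It is therefore enough to show that the left side has the larger derivative for $t>0$. Let $c$ run over $\frac12,\frac52,\frac92,\ldots$. The series $(\log\Gamma)''(s)=\sum_{n\geq0}(s+n)^{-2}$ gives
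\begin{equation*}
\begin{split}
\vartheta''(t)&=\sum_{c}\frac{2ct}{(c^{2}+t^{2})^{2}}\geq\sum_{c}\frac{2ct}{(c^{2}+t^{2})^{2}+4t^{2}+4}\\
&=\frac t2\sum_{c}\left\{\frac{1}{(c-1)^{2}+t^{2}+1}-\frac{1}{(c+1)^{2}+t^{2}+1}\right\}=\frac{t}{2(t^{2}+5/4)},
\end{split}
\end{equation*}
and the last expression is the derivative of the right side.
\end{proof}

\section{Computation}\label{comp}
The three terms in (\ref{split}) can now be estimated in turn. By (\ref{hhat}), $|\hat h(\log n)|\leq4n^{-d}(d+1/\log n)$. Hence Lemma \ref{zeta} gives
\begin{equation*}
J_{1}\leq\frac2\pi\left\{\log\zeta(1+\eta)-d\,\frac{\zeta'}{\zeta}(1+\eta)\right\}\leq\frac2\pi\left\{\log\Big(1+\frac1\eta\Big)+1+\frac{1}{2\eta}\right\}.
\end{equation*}

For $J_{2}$ put $u=\pi T/2d$. As $d\leq1$ and $T>e$ one has $u>4$, so that $\sinh u>u+u^{3}/6>3u>4T$. By (\ref{w}) and (\ref{r}),
\begin{equation*}
J_{2}\leq\frac{2}{\sinh u}\leq\frac{1}{2T}.
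\end{equation*}

For $J_{3}$, the triangle inequality gives $\sqrt{(T+x)^{2}+5/4}\leq T+\sqrt{x^{2}+5/4}$, so by Lemma \ref{gamma}
\begin{equation*}
\vartheta'(T+x)\leq\frac12\log\frac{T}{2\pi}+\frac{\sqrt{x^{2}+5/4}}{2T}.
\end{equation*}
This may be inserted in $J_{3}$ because $w\geq0$. The right side is even in $x$, so the odd part $\epsilon E$ of $w$ then contributes nothing. By (\ref{moments}) and the Cauchy--Schwarz inequality, $\int k(x)\sqrt{x^{2}+5/4}\,dx\leq\sqrt{d^{2}+5/4}\leq\frac32$. Therefore
\begin{equation*}
J_{3}\leq\frac{d}{2\pi}\log\frac{T}{2\pi}+\frac{3d}{4\pi T}\leq\frac{d}{2\pi}\log\frac{T}{2\pi}+\frac{1}{4T}.
\end{equation*}
Adding the three estimates proves

\begin{theorem}\label{general}
Let $0<\eta\leq\frac12$. For all $T>e$,
\begin{equation*}
|S(T)|\leq a+b\log T+\frac{3}{4T},
\end{equation*}
where
\begin{equation*}
b=\frac{1+2\eta}{4\pi},\qquad a=\frac2\pi\left\{\log\Big(1+\frac1\eta\Big)+1+\frac{1}{2\eta}\right\}-b\log2\pi.
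\end{equation*}
\end{theorem}

When $\eta=\frac12$ one has $b=1/(2\pi)$ and
\begin{equation*}
a+\frac{3}{4T}<\frac2\pi(2+\log3)-\frac{\log2\pi}{2\pi}+\frac{3}{4e}<1.973-0.292+0.276=1.957,
\end{equation*}
which is (\ref{mainbound}). The choice $\eta=(\log T)^{-1/2}$, permissible for $T\geq e^{4}$, gives (\ref{asym}). This completes the proof of Theorem \ref{main}.

\subsection{Comparison with Trudgian's family of bounds}
Theorem 2 of \cite{Trudgian} states that $|S(T)|\leq a^{*}+b^{*}\log T+1/T_{0}$ for $T>T_{0}>3$, where
\begin{equation*}
\begin{split}
a^{*}&=1.85\log\zeta(1+\lambda)+0.71\log B-0.58,\\
b^{*}&=\frac{2\theta(1+\frac\pi3-\sqrt3)+(\lambda+\frac12)(\sqrt3-\frac\pi3)}{2\pi\log2}.
\end{split}
\end{equation*}
Here $0<\lambda\leq\frac12$, and $(\theta,B)$ is either $(\frac14,2.53)$ or $(\frac16+\delta,3/(\delta e))$ with $\delta>0$ small.\footnote{The comparison holds for every $\delta\leq0.4$. The exponent $\frac16+\delta$ improves on $\frac14$ only when $\delta<\frac1{12}$.} In both cases $\theta>\frac16$ and $B\geq2.53$. The trapezium rule gives $\zeta(1+\lambda)>1/\lambda+\frac12$, so that
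\begin{equation}\label{lower}
a^{*}>1.85\log\Big(\frac1\lambda+\frac12\Big)+0.07,\qquad b^{*}>0.1027+0.157\lambda.
\end{equation}
The left half of Table \ref{tab} lists four cases of Theorem \ref{general}, rounded up. The right half lists the lower bounds (\ref{lower}) on four ranges of $\lambda$, each evaluated at the unfavourable endpoint and rounded down. In every row $a<a^{*}$ and $b<b^{*}$. Since $3/(4T)<1/T_{0}$, these four cases imply the whole family.

\begin{table}[ht]
\caption{Constants in the bounds on $S(T)$}
\label{tab}
\centering
\begin{tabular}{c c c @{\qquad} c c c}
\hline\hline
\multicolumn{3}{c}{Theorem \ref{general}} & \multicolumn{3}{c}{Lower bounds from (\ref{lower})}\\[0.5ex]
$\eta$ & $a$ & $b$ & $\lambda$ & $a^{*}$ & $b^{*}$\\ \hline
$1/2$ & 1.681 & 0.1592 & $[0.36,\,0.5]$ & 1.76 & 0.1592\\
$1/3$ & 2.231 & 0.1327 & $[0.2,\,0.36]$ & 2.26 & 0.1341\\
$1/5$ & 3.165 & 0.1115 & $[0.06,\,0.2]$ & 3.22 & 0.1121\\
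$1/8$ & 4.400 & 0.0995 & $(0,\,0.06]$ & 5.32 & 0.1027\\ \hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
The constant $a$ has not been optimised: the sum over primes was estimated trivially, and at a given height the bounds of \cite{Amberger} or \cite{BW} may be sharper. The coefficient $1/(4\pi)$ is smaller than those quoted in the introduction, and it is the limit of the argument as it stands. Indeed, the factor $d$ in Lemma \ref{key} cannot be reduced, as one sees by letting $z\to0$ along the real axis, and the series $J_{1}$ needs $d>\frac12$.

On the Riemann hypothesis one has Littlewood's bound $S(T)\ll\log T/\log\log T$ (see \cite{GG}). Recent preprints announce the zero-free half-plane $\sigma>\frac78$ \cite{Quasi} and the hypothesis itself \cite{RH}. Nothing here depends on them, since the only fact used about the real parts of the zeroes is that they lie in $[0,1]$.

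\end{document}
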